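\documentclass[a4paper]{amsart}

\usepackage{times,amssymb,a4wide}

\swapnumbers

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[Invariant Subspace Lattices of Compact Operators]%
{Completely Distributive and Commutative Invariant Subspace Lattices of
Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which completely distributive lattices of subspaces of a
  separable reflexive Banach space consist of exactly the invariant subspaces
  of one compact operator. The only obstructions come from the gaps in the
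  lattice, and whenever a compact operator exists, so does a nuclear one. It is
  built from arbitrarily small perturbations whose high iterates have rank $1$.
  As an application, we find all the commutative lattices which belong to an
  operator in some Schatten-von Neumann class, and we show that general compact
  operators have further ones.
\end{abstract}

\maketitle

\section{Introduction}

Which families of subspaces can be the lattice $\Lat T$ of all invariant
subspaces of a single operator $T$? This question was raised by
Rosenthal~\cite{Rosenthal69} and is discussed at length in~\cite{RR73}. The
finite-dimensional case was studied by Brickman and Fillmore~\cite{BF67}; there,
a distributive $\Lat T$ is a product of chains. In infinite dimensions, much of
the work has been on chains: the Volterra operator and the weighted shifts of
Donoghue~\cite{Donoghue57} and Domar~\cite{Domar81} were followed by the ordinal
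sums of Barr\'{\i}a and Davidson~\cite{BD84}, and by Domar's solution~\cite{DomarQ}
of a problem of Davidson on a chain built from the rationals. Atomic Boolean
lattices arise in the work of Markus~\cite{Markus70} on spectral synthesis; see
also Froelich~\cite{Froelich92} on distributive lattices. Much more is known if a
whole algebra may be used in place of $T$: Arveson~\cite{Arveson74} showed that
every commutative subspace lattice then occurs, and Longstaff~\cite{Longstaff75}
that every completely distributive one does. For one unrestricted operator, the
question contains the invariant subspace problem, to which negative answers on
Hilbert space have recently been announced (see~\cite{QQ26} and its references).
Those examples cannot be compact.

Here we answer the question for compact operators and completely distributive
lattices. A \emph{gap} in a lattice $\cL$ is a pair $K\subsetneq L$ of members
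with no member strictly between them; its dimension is that of $L/K$. A
\emph{step} is a member which is not spanned by the members strictly inside it.
A \emph{cell} is a non-zero finite-dimensional member $C$ which has a complement
in $\cL$ and is such that the members inside $C$ form a chain.
Theorem~\ref{thm:main} states that a completely distributive lattice in a
separable reflexive space is $\Lat T$ for a compact $T$ if and only if
\begin{enumerate}
\item[(A)] every gap has dimension $1$, and
\item[(B)] any two steps, neither of which lies in a cell, are comparable.
\end{enumerate}
If there are no gaps, then the space need not be reflexive
(Corollary~\ref{cor:gapless}). For example, there is a nuclear operator on $L^p$
of the unit square whose invariant subspaces are exactly the spaces $L^p(\Omega)$
with $\Omega$ an increasing set. Chains are included in the theorem but are not
our concern; on Hilbert space they appear to be accessible also through de
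Branges' ordering theorem~\cite{dB68}. The difficulty lies with lattices such as
that of the square, in which no interval is a chain and which have no
finite-dimensional model.

We overcome this with iterates of rank $1$, a theme taken from Eveson~\cite{Eveson05}. He showed that
the iterates of many Volterra convolution operators are asymptotically of rank
$1$, and that they depend only on the kernel near $0$, because the rest of the
kernel can occur only a bounded number of times in a non-zero term of the
binomial expansion. Our construction has a feature resembling this second effect. To a
nilpotent $F$ we add $\eps J$, where a high power of $J$ is a prescribed operator
$R$ of rank $1$. Only a bounded number of factors $F$ can occur in a non-zero
term of $(F+\eps J)^m$, so however small $\eps$ is, the high iterates are governed
by $J$. This forces every invariant subspace of $F+\eps J$ to be invariant under
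$R$. The isolation of a dominant term in an orbit is a classical device for
shifts~\cite{Donoghue57}, and the lattice theory which we need is due to
Raney~\cite{Raney53} and Longstaff~\cite{Longstaff75}.

In Section~\ref{sec:commutative} we apply this to commutative lattices on Hilbert
space. Such a lattice belongs to an operator in some Schatten-von Neumann class
if and only if it is completely distributive and satisfies (A) and (B). We also
construct a compact operator whose lattice is commutative but not completely
distributive. We do not classify the lattices of this last kind.

\section{Notation}
\label{sec:notation}

The letter $X$ stands for a non-zero separable complex Banach space. Subspaces
are closed, $\vee$ denotes the closed span and $M^\perp$ is the annihilator of
$M$ in $X^*$. For $u\in X$ and $g\in X^*$, we write $u\otimes g$ for the operator
$x\mapsto g(x)u$. A subset of a completely metrisable space is \emph{residual} if
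it contains a dense $G_\delta$ set.

A \emph{lattice} $\cL$ is a family of subspaces which contains $\{0\}$ and $X$ and
is closed under arbitrary intersections and closed spans. For $K,L\in\cL$, put
$$K_-=\bigvee\{N\in\cL:K\not\subseteq N\}$$
and write $K\lhd L$ if $L\not\subseteq K_-$. Thus $K\not\subseteq L$ always
implies $L\subseteq K_-$. By a theorem of Raney~\cite{Raney53} (see
also~\cite{Longstaff75}), $\cL$ is \emph{completely distributive} if and only if
\begin{equation}\label{eq:raney}
  L=\bigvee\{K\in\cL:K\lhd L\}\qquad(L\in\cL),
\end{equation}
and this may be taken as the definition.

\begin{lem}\label{lem:lattice}
  Let $\cL$ be completely distributive.
  \begin{enumerate}
  \item If $K'\subseteq K\lhd L\subseteq L'$ then $K\subseteq L$ and $K'\lhd L'$.
    If $K\lhd\bigvee_iL_i$ then $K\lhd L_i$ for some $i$.
  \item $\cL$ is distributive, and if $K\lhd L$ then $K\lhd N\lhd L$ for some
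    $N\in\cL$.
  \item $P\in\cL$ is a step if and only if $P\lhd P$. In that case
    $P^\flat=P\cap P_-$ contains every member strictly inside $P$, so
    $P^\flat\subsetneq P$ is a gap.
  \item There are only countably many steps.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part (1) follows from the definitions, and (2) from (1) and~\eqref{eq:raney}.
  Every member strictly inside $P$ lies in $P_-$, so $P$ is a step if $P\lhd P$;
  otherwise \eqref{eq:raney} shows that it is not. For (4), choose $e_P\in P$ and
  $\phi_P\in P_-^\perp$ with $\phi_P(e_P)=1$. If $P\not\subseteq Q$ then
  $\phi_P(e_P-e_Q)=1$, so those $e_P$ for which $\|\phi_P\|\leq n$ are
  $1/n$-separated.
\end{proof}

We say that $u\otimes g$ \emph{sits at} $K\in\cL$ if $u\in K$ and $g$ vanishes on
$K\vee K_-$. Such an operator leaves every member of $\cL$ invariant. If also
$u'\in K'\in\cL$ and $g(u')\neq0$, then $K\subsetneq K'$. Hence, if $R_j$ sits at
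$K_j$, a product $R_{j_1}\cdots R_{j_n}$ vanishes unless
$K_{j_1}\subsetneq\dots\subsetneq K_{j_n}$. Finite sums of such operators are
therefore nilpotent, and absolutely convergent sums satisfy
\begin{equation}\label{eq:quasi}
  \Bigl\|\Bigl(\sum R_j\Bigr)^n\Bigr\|\leq\frac1{n!}\Bigl(\sum\|R_j\|\Bigr)^n.
\end{equation}
The pair $(u,g)$, and the operator $u\otimes g$, will be called \emph{diffuse} if
$u\in K$ and $g\in L_-^\perp$, where $K\lhd L$ and no step $P$ satisfies
$K\subseteq P\subseteq L$. Then $L$ is not a step, so $L\subseteq L_-$ and
$u\otimes g$ sits at $L$.

For bounded operators $T$ and $R$, define
$$\Delta(T,R)=\inf_{m\geq1}\ \sup_{\|x\|,\|f\|\leq1}
  \Bigl(|f(Rx)|-m\sum_{n=1}^m|f(T^nx)|\Bigr)\geq0,$$
where $x\in X$ and $f\in X^*$.

\begin{lem}\label{lem:Delta}
  \mbox{}
  \begin{enumerate}
  \item $\Delta(T,R)$ is an upper semicontinuous function of $T$ in the operator
    norm, so it vanishes on a $G_\delta$ set.
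  \item If $M\in\Lat T$, $x\in M$ and $f\in M^\perp$, then
    $|f(Rx)|\leq\Delta(T,R)\|f\|\|x\|$. In particular, $\Delta(T,R)=0$ implies
    $\Lat T\subseteq\Lat R$.
  \item Suppose $F$ and $R$ have finite rank, and that whenever $f(Rx)\neq0$ we
    have $f(F^nx)\neq0$ for some $n\geq1$. Then $\Delta(F,R)=0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For each $m$ the supremum is continuous in $T$, which gives (1), and (2) is
  immediate. If $\Delta(F,R)>\delta>0$, there are $x_m,f_m$ in the unit balls with
  $|f_m(Rx_m)|>\delta$ and $|f_m(F^nx_m)|\leq\|R\|/m$ for $1\leq n\leq m$. These
  numbers depend only on the class of $x_m$ in $X/(\ker F\cap\ker R)$ and on the
  restriction of $f_m$ to $\ran F+\ran R$. Both spaces are finite-dimensional, so
  we can pass to a limit along a subsequence and lift it to a pair $x,f$ with
  $f(Rx)\neq0$ and $f(F^nx)=0$ for all $n\geq1$. This proves (3).
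\end{proof}

\section{Operators of the form $F+\eps J$}
\label{sec:thread}

The following calculation is the source of all our examples.

\begin{lem}\label{lem:thread}
  Let $F$ have finite rank, with $F^n=0$. Let $v_1,\dots,v_n\in X$ and
  $h_1,\dots,h_n\in X^*$, and write $u=v_1$ and $g=h_n$. Suppose that
  \begin{enumerate}
  \item $h_i(v_j)$ is $1$ if $j=i+1$ and $0$ otherwise;
  \item $Fv_j=0$ for $j>1$ and $h_iF=0$ for $i<n$;
  \item $g(F^su)=0$ for $s\geq1$.
  \end{enumerate}
  If $J=\sum_iv_i\otimes h_i$, then $\Delta(F+\eps J,u\otimes g)=0$ for every
  $\eps\neq0$.
\end{lem}
\begin{proof}
  We have $J^l=\sum_{i=1}^{n-l+1}v_i\otimes h_{i+l-1}$ for $1\leq l\leq n$, so
  $J^n=u\otimes g$ and $J^{n+1}=0$. For $s,t\geq1$ and $1\leq l\leq n$,
  \begin{equation}\label{eq:words}
    F^sJ^l=F^su\otimes h_l,\qquad J^lF^t=v_{n-l+1}\otimes gF^t,\qquad JF^sJ=0.
  \end{equation}
  It follows that for $m\geq n$,
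  $$(F+\eps J)^m=\sum_{\substack{s+l+t=m\\ s,t\geq0,\ 1\leq l\leq n}}
    \eps^lF^sJ^lF^t.$$
  Suppose $f(u)g(x)\neq0$, and let $a,b\geq0$ be the largest integers such that
  $f(F^au)\neq0$ and $g(F^bx)\neq0$. By~\eqref{eq:words}, $f(F^sJ^lF^tx)=0$ unless
  $s\leq a$ and $t\leq b$. When $m=a+n+b$ only one term survives, and
  $$f((F+\eps J)^mx)=\eps^nf(F^au)\,g(F^bx)\neq0.$$
  Lemma~\ref{lem:Delta}(3) now applies.
\end{proof}

For the rest of this section, $\cL$ is a completely distributive lattice in $X$.

\begin{lem}\label{lem:perturb}
  Let $F$ be a finite sum of operators each of which sits at some member of $\cL$,
  and let $(u,g)$ be diffuse. There is a finite sum $J$ of diffuse operators such
  that $\Delta(F+\eps J,u\otimes g)=0$ for every $\eps\neq0$.
\end{lem}
\begin{proof}
  Take $K\lhd L$ as in the definition of a diffuse pair, and $n\geq2$ with
  $F^n=0$. By Lemma~\ref{lem:lattice}(2) we can interpolate
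  $$K=K_1\lhd L_1\lhd K_2\lhd L_2\lhd\dots\lhd K_n\lhd L_n=L.$$
  Every member $N$ between $K$ and $L$ satisfies $N\subseteq N_-$, since it is not
  a step.

  For $i<n$, the image of $K_{i+1}$ in $X/(L_i)_-$ is infinite-dimensional. To see
  this, choose $L_i=N_1\lhd N_2\lhd\cdots$ with every $N_l\lhd K_{i+1}$, and
  $y_l\in N_{l+1}\setminus(N_l)_-$. The subspace $(N_l)_-$ contains $(L_i)_-$ and
  $y_1,\dots,y_{l-1}$, so the $y_l$ are linearly independent modulo $(L_i)_-$.

  Put $v_1=u$ and $h_n=g$. For $i=1,\dots,n-1$ in turn, we can therefore choose
  $$v_{i+1}\in K_{i+1}\cap\ker F\cap\bigcap_{l<i}\ker h_l$$
  outside the closed subspace $(L_i)_-+\ran F$, and then $h_i$ vanishing on that
  subspace with $h_i(v_{i+1})=1$. If $j\leq i\leq n$ then
  $v_j\in L_i\subseteq(L_i)_-$, so $h_i(v_j)=0$. Also $F^su\in K\subseteq L_-$, so
  $g(F^su)=0$. The hypotheses of Lemma~\ref{lem:thread} thus hold, and each
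  $(v_i,h_i)$ is diffuse because of the pair $K_i\lhd L_i$.
\end{proof}

Let $\Sigma$ be the set of diffuse operators of norm at most $1$. For
$e\in\ell^1(\Sigma)$, put $D_e=\sum_{R\in\Sigma}e_RR$.

\begin{lem}\label{lem:residual}
  Let $(S_i)_{i\in I}$ be a possibly empty family of operators of norm at most
  $1$, each sitting at some member of $\cL$. For a residual set of
  $(c,e)\in\ell^1(I)\times\ell^1(\Sigma)$, every invariant subspace of
  $T=\sum_ic_iS_i+D_e$ is invariant under all diffuse operators.
\end{lem}
\begin{proof}
  For each diffuse pair $(u,g)$, the set of $(c,e)$ with $\Delta(T,u\otimes g)=0$
  is a $G_\delta$. It is dense, by Lemma~\ref{lem:perturb} and the density of the
  finitely supported $(c,e)$.

  Give the unit ball of $X$ the norm topology and that of $X^*$ the weak$^*$
  topology. Their product is separable and metrisable, so the set of diffuse pairs
  in it has a countable dense subset. For a residual set of $(c,e)$, we have
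  $\Delta(T,u\otimes g)=0$ for all pairs in this subset. If $M\in\Lat T$, $x\in M$
  and $f\in M^\perp$, then $f(u)g(x)=0$ for these pairs, and so by continuity and
  scaling for all diffuse pairs.
\end{proof}

Given any subspace $M$, let $A$ be the largest member of $\cL$ inside $M$ and $B$
the smallest member containing $M$. Let $\cS(M)$ be the set of steps which are
contained in $B$ but not in $A$.

\begin{lem}\label{lem:between}
  If $M$ is invariant under all diffuse operators, then every $L\in\cL$ with
  $L\subseteq B$ satisfies
  \begin{equation}\label{eq:between}
    L\subseteq A\vee\bigvee\{P\in\cS(M):P\subseteq L\}.
  \end{equation}
\end{lem}
\begin{proof}
  Suppose $K\lhd L$ and $K\not\subseteq A$, and choose $N$ with $K\lhd N\lhd L$.
  Then $K\not\subseteq M$; also $B\not\subseteq N_-$, so $M\not\subseteq N_-$. Take
  $u\in K\setminus M$ and $g\in N_-^\perp\setminus M^\perp$. The operator
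  $u\otimes g$ does not leave $M$ invariant, so it is not diffuse, and there is a
  step $P$ with $K\subseteq P\subseteq N$. This step belongs to $\cS(M)$ and lies
  in $L$. Now use~\eqref{eq:raney}.
\end{proof}

\begin{cor}\label{cor:gapless}
  Every completely distributive lattice without gaps in a separable Banach space
  is $\Lat T$ for some nuclear quasinilpotent operator $T$.
\end{cor}
\begin{proof}
  Take $T=D_e$ from Lemma~\ref{lem:residual}, with $I$ empty. It is nuclear, it is
  quasinilpotent by~\eqref{eq:quasi}, and $\cL\subseteq\Lat T$. There are no steps,
  so for $M\in\Lat T$ Lemma~\ref{lem:between} gives $B\subseteq A$, and $M\in\cL$.
\end{proof}

For example, order the cube $(0,1)^d$ coordinatewise, let $1\leq p<\infty$ and let
$\cL$ consist of the subspaces $L^p(\Omega)$ with $\Omega$ an increasing set. If
$K_a=L^p(\{t\geq a\})$, then $(K_a)_-$ is supported outside $\{t\leq a\}$, so
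$K_a\lhd L^p(\Omega)$ for every interior point $a$ of $\Omega$. These $K_a$ span
$L^p(\Omega)$, because the boundary of an increasing set is null. Thus $\cL$ is
completely distributive. It has no gaps, since between $\Omega\subseteq\Omega'$ we
can insert the sets $\Omega\cup(\Omega'\cap\{t_1>c\})$. Hence $\cL$ is the lattice
of a single nuclear operator. For $d\geq2$, the obvious candidate, integration in
every variable, does not have this property: it leaves the symmetric functions
invariant.

\section{More general lattices}

Across a gap there is no room for the operator $J$. When the steps form a chain,
we can instead use iterates which pass through each of them in order.

\begin{lem}\label{lem:chain}
  Let $I$ be a countable totally ordered set, and let $u_i\in X$ and $g_i\in X^*$
  have norm at most $1$, with $g_i(u_j)\neq0$ if and only if $i<j$. Put
  $S_c=\sum_ic_iu_i\otimes g_i$. For a residual set of $c\in\ell^1(I)$, we have
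  $\Lat S_c\subseteq\Lat(u_i\otimes g_j)$ whenever $i\leq j$.
\end{lem}
\begin{proof}
  Fix $i\leq j$. By Lemma~\ref{lem:Delta}, it is enough to show that
  $\Delta(S_c,u_i\otimes g_j)=0$ for all finitely supported $c$ with $c_ic_j\neq0$,
  since these are dense. Suppose $f(u_i)g_j(x)\neq0$. In the support of $c$, let
  $a$ be the least index with $f(u_a)\neq0$ and $b$ the greatest with
  $g_b(x)\neq0$. Then $a\leq b$; let $m$ be the number of points of the support in
  $[a,b]$. The non-zero terms in the expansion of $f(S_c^mx)$ come from strictly
  increasing sequences of $m$ such points. There is exactly one such sequence, and
  its term is non-zero. Now apply Lemma~\ref{lem:Delta}(3).
\end{proof}

\begin{lem}\label{lem:span}
  Let $W,Y_0,Y_1,\dots$ be subspaces of a separable Banach space. Suppose that
  each $Y_i$ has a subspace $H_i$ of codimension $1$ with
  $H_i\subseteq Y_{i+1}\vee W$. Then for a residual set of $(y_i)\in\prod Y_i$, the
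  closed span of $W$ and the $y_i$ contains $Y_0$.
\end{lem}
\begin{proof}
  For $y\in Y_0$ and $\delta>0$, the set of sequences for which $y$ is at distance
  less than $\delta$ from $W+\lin\{y_i\}$ is open. If $y_0,\dots,y_{n-1}$ are given,
  with $y_i\notin H_i$, then by induction $Y_0$ lies in the closure of
  $W+\lin\{y_0,\dots,y_{n-1}\}+Y_n$. A suitable $y_n$ therefore puts the sequence
  in our set, which is thus dense. Countably many $y$ and $\delta$ suffice.
\end{proof}

For a step $P$, write $P^\sharp=P\vee P_-$. If $P\subsetneq Q$ are steps, then
\begin{equation}\label{eq:sharp}
  P^\sharp\subseteq Q_-\quad\text{and hence}\quad Q\not\subseteq P^\sharp.
\end{equation}

\begin{lem}\label{lem:choice}
  Let $X$ be reflexive, let $\cL$ be completely distributive and satisfy
  \textup{(A)}, and let $\cP$ be a totally ordered set of steps. There are
  $u_P\in P$ and $g_P\in(P^\sharp)^\perp$, for $P\in\cP$, such that
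  \begin{enumerate}
  \item $g_P(u_Q)\neq0$ if and only if $P\subsetneq Q$;
  \item if a subspace $M$ is invariant under all diffuse operators and all
    $u_P\otimes g_Q$ with $P\subseteq Q$, and if $\cS(M)\subseteq\cP$, then
    $M\in\cL$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We choose a point of $\prod_{P\in\cP}(P\times(P^\sharp)^\perp)$, a countable
  product of separable Banach spaces, with the following properties.
  \begin{enumerate}
  \item[(i)] $u_P\notin P^\flat$, and $g_P(u_Q)\neq0$ whenever $P\subsetneq Q$.
  \item[(ii)] If infinitely many members of $\cP$ lie between $P$ and $P'$, where
    $P\subsetneq P'$ in $\cP$, then every $(u,g)\in P\times(P'_-)^\perp$ is a norm
    limit of pairs $(u_Q,g_Q)$.
  \item[(iii)] If $P_0\supsetneq P_{-1}\supsetneq\cdots$ are consecutive in $\cP$,
    and the hypotheses of Lemma~\ref{lem:span} hold for
    $$Y_i=P_{-i},\qquad H_i=P_{-i}^\flat,\qquad
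      W=P_0\cap\bigcap_{i\geq0}(P_{-i})_-,$$
    then its conclusion holds for $y_i=u_{P_{-i}}$.
  \item[(iv)] If $P_0\subsetneq P_1\subsetneq\cdots$ are consecutive in $\cP$, and
    the hypotheses of Lemma~\ref{lem:span} hold for
    $$Y_i=(P_i^\sharp)^\perp,\qquad H_i=(P_i^\sharp\vee P_{i+1})^\perp,\qquad
      W=U^\perp,\quad\text{where }U=(P_0)_-\vee\bigvee_{i\geq0}P_i,$$
    then its conclusion holds for $y_i=g_{P_i}$.
  \end{enumerate}
  Each property holds on a residual set. For (i) this follows
  from~\eqref{eq:sharp}. For (ii), \eqref{eq:sharp} shows that infinitely many
  coordinates can take any given value $(u,g)$, so it is an open dense condition
  that one of them be within $\delta$ of $(u,g)$. In (iii) and (iv), the sequence
  is determined by $P_0$, so Lemma~\ref{lem:span} is used only countably often.
  Since $u_P\otimes g_P$ sits at $P$, statement (1) follows from (i).

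  Let $M$ be as in (2), with $A$ and $B$ as before, and suppose $M\notin\cL$. The
  set $\cS=\cS(M)$ is an interval in $\cP$, and each $P\in\cS$ satisfies
  \begin{equation}\label{eq:inS}
    P\not\subseteq M,\qquad M\not\subseteq P_-,\qquad A\subseteq P_-.
  \end{equation}
  By~\eqref{eq:between}, $B=A\vee\bigvee\cS$. If $\cS=\{P\}$, then
  $P^\flat\subseteq A$ by~\eqref{eq:between}, so $\dim B/A=1$, which is
  impossible. Thus $\cS$ has at least two members.

  Suppose two members $P\subsetneq P'$ of $\cS$ have infinitely many members of
  $\cP$ between them. By (ii), $M$ is invariant under $u\otimes g$ for all $u\in P$
  and $g\in(P'_-)^\perp$, which contradicts~\eqref{eq:inS}. We can therefore list
  $\cS$ in increasing order as $(P_i)$, where $i$ runs through an interval of
  integers containing $0$ and $1$. We shall find $i\leq0\leq j$ with
  $u_{P_i}\notin M$ and $g_{P_j}\notin M^\perp$. This will contradict the invariance
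  of $M$ under $u_{P_i}\otimes g_{P_j}$.

  If $\cS$ has a least member $P_i$, then $P_i^\flat\subseteq A$
  by~\eqref{eq:between}. Since $P_i=P_i^\flat+\C u_{P_i}$ is not contained in $M$,
  we have $u_{P_i}\notin M$. If there is no least member, let $W$ be as in (iii).
  It contains no member of $\cS$, so $W\subseteq A$ by~\eqref{eq:between}, and
  $P_0\cap A\subseteq W$ by~\eqref{eq:inS}. For $i\leq0$, \eqref{eq:between} and
  distributivity give
  $$P_i^\flat\subseteq P_0\cap(A\vee P_{i-1})\subseteq W\vee P_{i-1}.$$
  So (iii) applies, and $P_0$ lies in the closed span of $A$ and the $u_{P_i}$ with
  $i\leq0$. One of these vectors must be outside $M$.

  Next, \eqref{eq:between} and~\eqref{eq:inS} show that, whenever $P_j$ and
  $P_{j+1}$ are in $\cS$,
  \begin{equation}\label{eq:next}
    P_{j+1}^\flat\subseteq A\vee P_j\subseteq P_j^\sharp.
  \end{equation}
  If $\cS$ has a greatest member $P_{j+1}$, it follows that
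  $B=(A\vee P_j)+\C u_{P_{j+1}}$ and that $B\cap\ker g_{P_j}=A\vee P_j$. This is a
  member of $\cL$ smaller than $B$, so it does not contain $M$, and
  $g_{P_j}\notin M^\perp$.

  If there is no greatest member, use the notation of (iv), so that
  $U=(P_0)_-\vee B$. By~\eqref{eq:sharp} and~\eqref{eq:next}, $H_j$ has codimension
  $1$ in $Y_j$. By distributivity, \eqref{eq:between} and~\eqref{eq:sharp},
  $$P_{j+1}^\sharp\cap U=(P_0)_-\vee(P_{j+1}^\sharp\cap B)
    \subseteq(P_0)_-\vee A\vee P_{j+1}\subseteq P_j^\sharp\vee P_{j+1}.$$
  Taking annihilators, and using the reflexivity of $X$, we obtain
  $H_j\subseteq Y_{j+1}\vee U^\perp$. So (iv) applies, and $(P_0^\sharp)^\perp$ lies
  in the closed span of $U^\perp$ and the $g_{P_j}$ with $j\geq0$. Now
  $U^\perp\subseteq M^\perp$, whereas $M\not\subseteq P_0^\sharp$ because
  $P_0^\sharp\subseteq(P_1)_-$. Hence some $g_{P_j}$ with $j\geq0$ is outside
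  $M^\perp$.
\end{proof}

The cells will carry the non-zero eigenvalues. For a cell $C$ with complement $C'$
in $\cL$ we have $X=C\oplus C'$; let $E_C$ be the projection onto $C$ along $C'$.

\begin{lem}\label{lem:cells}
  Let $C$ be a cell in a completely distributive lattice $\cL$.
  \begin{enumerate}
  \item $E_C$ leaves every member of $\cL$ invariant.
  \item Every non-zero member $P\subseteq C$ is a step, and $P_-=P^\flat\oplus C'$.
  \item If $R$ sits at a member $K\not\subseteq C$, then $E_CR=RE_C=0$.
  \item If $D$ is a different cell, then $E_CE_D=0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By distributivity, $L=(L\cap C)\oplus(L\cap C')$ for every $L\in\cL$. This gives
  (1), and also (2), because the members inside $C$ form a finite chain. In (3),
  write $R=u\otimes g$. We have $C\subseteq K_-$, so $gE_C=0$. If $K\subseteq C'$
  then $E_Cu=0$; if not, then $K_-=X$ and $g=0$. For (4), $C$ and $D$ are steps, so
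  by Lemma~\ref{lem:lattice}(1), $D$ lies in $C$ or $C'$, and $C$ lies in $D$ or
  $D'$. If $D\subseteq C$ then $C\not\subseteq D'$, so $C=D$. Hence $D\subseteq C'$.
\end{proof}

These lemmas combine to give the classification.

\begin{thm}\label{thm:main}
  For a completely distributive lattice $\cL$ in a separable reflexive complex
  Banach space, the following are equivalent:
  \begin{enumerate}
  \item $\cL=\Lat T$ for some compact operator $T$;
  \item $\cL=\Lat T$ for some nuclear operator $T$;
  \item $\cL$ satisfies conditions \textup{(A)} and \textup{(B)}.
  \end{enumerate}
  When they hold, $T$ can be taken to be quasinilpotent if and only if all the
  steps are comparable.
\end{thm}
\begin{proof}
  Clearly (2) implies (1). Assume (1). A compact operator on a complex Banach space
  of dimension greater than $1$ has a non-trivial invariant subspace~\cite{AS54}.
  Applying this to the operator induced on a gap, we obtain (A). For each step $P$,
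  $T$ therefore acts on $P/P^\flat$ as a scalar $\lambda_P$.

  Suppose $P$ and $Q$ are incomparable steps, and put $K=P_-\cap Q_-$. We have
  $P\subseteq Q_-$ and $Q\subseteq P_-$, so $K$ contains $P^\flat$ and $Q^\flat$, and
  $(K+P+Q)/K$ has dimension $2$. If $\lambda_P=\lambda_Q$, then $T$ acts on this
  quotient as a scalar, so all its subspaces are invariant, contrary to
  distributivity. Thus incomparable steps have different scalars.

  Now suppose $\lambda_P\neq0$. Since $T-\lambda_P$ does not map $P$ onto itself, the
  Fredholm alternative gives an eigenvector for $\lambda_P$ in $P$. Let
  $X=C\oplus C'$ be the Riesz decomposition at $\lambda_P$. By distributivity the
  eigenspace has dimension $1$, so $T|_C$ is a single Jordan block and $C$ is a
  cell. As $P\lhd C\vee C'$ and $P\not\subseteq C'$, we have $P\subseteq C$. It
  follows that $\lambda_P=0$ for every step not lying in a cell, which proves (B).
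  If $T$ is quasinilpotent then every $\lambda_P$ is zero, so all the steps are
  comparable.

  Conversely, assume (3), and let $\cP$ be the set of steps which do not lie in a
  cell. Take $u_P$ and $g_P$ from Lemma~\ref{lem:choice}, rescaled to have norm at
  most $1$. Choose $(c,e)\in\ell^1(\cP)\times\ell^1(\Sigma)$ so that the conclusions
  of Lemma~\ref{lem:residual} (with $S_P=u_P\otimes g_P$) and of
  Lemma~\ref{lem:chain} both hold, and put $T_0=S_c+D_e$. This operator is nuclear,
  is quasinilpotent by~\eqref{eq:quasi}, and leaves every member of $\cL$ invariant.
  Any $M\in\Lat T_0$ is invariant under all diffuse operators, hence under $D_e$,
  hence under $S_c$, and hence under all $u_P\otimes g_Q$ with $P\subseteq Q$. By
  Lemma~\ref{lem:choice},
  \begin{equation}\label{eq:T0}
    M\in\Lat T_0\ \text{ and }\ \cS(M)\subseteq\cP\quad\Longrightarrow\quad M\in\cL.
  \end{equation}
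  If all the steps are comparable, we can instead take $\cP$ to be the set of all
  steps, and then $\Lat T_0=\cL$. This proves the last assertion of the theorem.

  In general, (A) shows that the members inside a cell $C$ form a complete flag.
  Let $Z_C=E_CZ_CE_C$ act on $C$ as a nilpotent Jordan block with this flag as its
  lattice. There are countably many cells, so we can choose distinct $\mu_C>0$ such
  that
  $$T=T_0+\sum_C\mu_C(E_C+Z_C)$$
  converges in the nuclear norm. By Lemma~\ref{lem:cells}, $\cL\subseteq\Lat T$ and
  $E_CT_0=T_0E_C=0$.

  We claim that $E_C$ is the Riesz projection of $T$ at $\mu_C$. It commutes with
  $T$, and $T-\mu_C$ is nilpotent on $C$. If $x\in C'$ and $Tx=\mu_Cx$, then
  $E_Dx=0$ for every cell $D$, so $T_0x=\mu_Cx$ and $x=0$. Since $T$ is compact,
  the claim follows.

  Let $M\in\Lat T$. The resolvent set of $T$ is connected, so $M$ is invariant
  under the resolvent. It is therefore invariant under each $E_C$, each $Z_C$ and
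  $T_0$. In particular $E_CM\in\cL$ and $E_CM\subseteq A$. If a step $P\subseteq C$
  lies in $B$, then $M\not\subseteq P_-=P^\flat\oplus C'$, so
  $P\subseteq E_CM\subseteq A$. Thus $\cS(M)\subseteq\cP$, and $M\in\cL$
  by~\eqref{eq:T0}.
\end{proof}

\section{Further remarks on the case of Hilbert space: commutative lattices}
\label{sec:commutative}

A lattice in a separable Hilbert space is \emph{commutative} if the orthogonal
projections onto its members commute. For such lattices, complete distributivity
need not be assumed. The link with Hilbert-Schmidt operators in the next proof is
taken from the work of Laurie and Longstaff~\cite{LL83} and of Hopenwasser, Laurie
and Moore~\cite{HLM84}.

\begin{lem}\label{lem:HS}
  If some power of $T$ is a Hilbert-Schmidt operator and $\cL=\Lat T$ is
  commutative, then $\cL$ is completely distributive.
\end{lem}
\begin{proof}
  Fix $L\in\cL$ and put $L^\circ=\bigvee\{K:K\lhd L\}\subseteq L$. Any non-zero
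  $u\otimes g$ which leaves all members of $\cL$ invariant maps $L$ into $L^\circ$.
  Indeed, if $K$ is the smallest member containing $u$, then $g$ vanishes on every
  member not containing $K$, and so on $K_-$; thus either $g\in L^\perp$ or
  $K\lhd L$.

  Represent the space as $L^2(\mu)$ in such a way that the projections onto members
  of $\cL$ are multiplication operators, and choose members $L^2(\Omega_j)$ whose
  projections form a countable strongly dense subset. Let $T^N$ have the
  square-integrable kernel $k$, so that $k=0$ a.e.\ on $\Omega_j^c\times\Omega_j$.
  For almost every $r$ and all $j$, either $r\in\Omega_j$ and
  $k(\cdot,r)\in L^2(\Omega_j)$, or $r\notin\Omega_j$ and $k(r,\cdot)$ vanishes on
  $\Omega_j$. Hence $R_r=k(\cdot,r)\otimes k(r,\cdot)$ leaves every member of $\cL$
  invariant. Since $T^{2N}x=\int R_rx\,\mathrm{d}\mu(r)$, we have
  $T^{2N}L\subseteq L^\circ$.

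  If $L\neq L^\circ$, it follows that there is a non-zero $y\in L\ominus L^\circ$
  with $Ty\in L^\circ$, so $L^\circ+\C y\in\cL$. The projection onto $\C y$ then
  commutes with the projections onto all members of $\cL$, so it maps $L$ into
  $L^\circ$. This is absurd, and so~\eqref{eq:raney} holds.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{cor}\label{cor:CSL}
  A commutative lattice in a separable Hilbert space is $\Lat T$ for an operator
  $T$ in some Schatten-von Neumann class of finite exponent if and only if it is
  completely distributive and satisfies \textup{(A)} and \textup{(B)}. In that
  case $T$ can be taken in the trace class.
\end{cor}

Compactness alone is not enough here. Froelich~\cite{Froelich88} found commutative
lattices which are left invariant by a non-zero compact operator but by no
non-zero Hilbert-Schmidt operator. Lemma~\ref{lem:thread} allows us to produce one
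which is the whole lattice of a compact operator. We use the following result of
Lubotzky, Phillips and Sarnak~\cite{LPS88}: for each prime $q\equiv1\pmod4$ there
are arbitrarily large connected $(q+1)$-regular graphs whose adjacency
eigenvalues, apart from the simple eigenvalue $q+1$, have modulus at most
$2\sqrt q$.

\begin{thm}\label{thm:example}
  There is a compact quasinilpotent operator $T$ on $L^2((0,1)^2)$ such that
  $\Lat T$ is commutative, but no non-zero Hilbert-Schmidt operator leaves all its
  members invariant. In particular, $\Lat T$ is not completely distributive.
\end{thm}
\begin{proof}
  Write $(t,y)$ for the variables. We shall construct successively finer partitions
  $G_m$ of the $y$-axis into equal intervals, and metrics $\rho_m$ on the finite
  sets $G_m$, starting from the trivial partition $G_0$. Let $\Pi_m$ be the
  projection which averages in $y$ over each interval of $G_m$. Call
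  $x\mapsto\langle x,w\rangle u$ \emph{elementary of level $m$} if
  $u,w\in\ran\Pi_m$ are supported in $(s,1)\times a$ and $(0,s')\times b$
  respectively, where $a,b\in G_m$ and
  \begin{equation}\label{eq:slack}
    s-s'-\rho_m(a,b)>0.
  \end{equation}
  Let $\mathcal{F}_m$ be the set of finite sums of these operators. Each
  $F\in\mathcal{F}_m$ moves the lower end of the $t$-support of a function forward
  by at least a fixed positive amount, so it is nilpotent.

  A \emph{target of level $m$} is an operator $u\otimes g$ in which $u$ is the
  indicator function of $I\times a$ and $g$ is the mean over $I'\times a$. Here
  $a\in G_m$, and $I$ and $I'$ are dyadic intervals of length at least $2^{-m}$,
  with $I'$ a positive distance to the left of $I$. There are finitely many
  targets of each level.

  Given a target and $F\in\mathcal{F}_m$ with $F^n=0$, choose intervals
  $I_2,\dots,I_n$, running from right to left between $I$ and $I'$, at positive
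  distances from these and from each other. Choose unit vectors $v_j\in\ran\Pi_m$
  supported in $I_j\times a$ and orthogonal to the ranges of $F$ and $F^*$, and put
  $h_{j-1}=\langle\cdot,v_j\rangle$, $v_1=u$ and $h_n=g$. Then
  Lemma~\ref{lem:thread} applies, with $J\in\mathcal{F}_m$. Treating the targets one
  at a time and using Lemma~\ref{lem:Delta}(1), we see that for $m\geq1$ every
  member of $\mathcal{F}_m$ can be approximated in norm by members of
  $\mathcal{F}_m$ in the open set
  $$\mathcal{U}_m=\{T:\Delta(T,R)<1/(m|G_m|)
    \text{ for every target $R$ of level $m$}\}.$$

  Start with $F_0=0$, and suppose $G_m$, $\rho_m$ and $F_m\in\mathcal{F}_m$ have
  been chosen. Take $\tau>0$ smaller than all the quantities~\eqref{eq:slack} which
  occur in $F_m$. Given $\eta>0$, choose first $q$ and then a sufficiently large
  graph $\Gamma$ as above, so that
  \begin{enumerate}
  \item[(i)] the operator $\Phi$ which averages over neighbours is within $\eta$ of
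    the projection $\Phi_0$ onto the constants in $\ell^2(\Gamma)$;
  \item[(ii)] each ball of radius $1/\tau$ contains at most $|\Gamma|/(m+1)$
    vertices.
  \end{enumerate}
  Cut each interval of $G_m$ into $|\Gamma|$ equal parts, so that
  $G_{m+1}=G_m\times\Gamma$, and put
  $$\rho_{m+1}((a,\alpha),(b,\beta))
    =\rho_m(a,b)+\tau\operatorname{dist}_\Gamma(\alpha,\beta).$$
  On $\ran\Pi_{m+1}=\ran\Pi_m\otimes\ell^2(\Gamma)$, the operator $F_m$ acts as the
  tensor product $F_m\otimes\Phi_0$. It is within $\eta\|F_m\|$ of
  $F_m\otimes\Phi$, which belongs to $\mathcal{F}_{m+1}$ by the choice of $\tau$. We
  can therefore find $F_{m+1}\in\mathcal{F}_{m+1}\cap\mathcal{U}_{m+1}$ as close as
  we please to $F_m$. In this way we arrange that $F_m$ converges in norm to a
  compact operator $T$ which belongs to every $\mathcal{U}_m$.

  Let $M\in\Lat T$, and let $x\in M$ and $f\in M^\perp$ have norm at most $1$. Fix
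  dyadic intervals $I,I'$ as above and an interval $c$ of some $G_l$, and define
  $$(Qx)(t,y)=\chi_I(t)\chi_c(y)\frac1{|I'|}\int_{I'}x(t',y)\,\mathrm{d}t'.$$
  For large $m$, $Q\Pi_m$ is a sum of at most $|G_m|$ targets of level $m$, so
  $|f(Q\Pi_mx)|\leq1/m$. Since $\Pi_m$ tends strongly to the identity, $M$ is
  invariant under $Q$. Now sum these operators over the dyadic $I$ of length
  $2^{-k}$ in a fixed dyadic interval $I_0$, taking $I'=I-2^{1-k}$ and omitting any
  $I$ for which this leaves $(0,1)$. As $k\to\infty$, the sums converge strongly to
  multiplication by $\chi_{I_0\times c}$. Hence $M$ is invariant under all
  multiplication operators, and is $L^2(\Omega)$ for some set $\Omega$. Thus $\Lat T$
  is commutative. It has no member of dimension $1$, so $T$ has no eigenvalues and
  is quasinilpotent.

  Finally, for $a\in G_m$ let $L_a$ be the space of functions supported in
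  $$\bigcup_{b\in G_m}\{t>\rho_m(a,b)\}\times b.$$
  By~\eqref{eq:slack} and the triangle inequality, $L_a$ is invariant under every
  elementary operator of level at least $m$, so $L_a\in\Lat T$. If a
  Hilbert-Schmidt operator leaves every $L_a$ invariant, then its kernel vanishes
  over each pair $a,b\in G_m$ with $\rho_m(a,b)\geq1$. By (ii), the remaining pairs
  cover a set of measure at most $1/m$. This holds for all $m$, so the kernel is
  zero. On the other hand, a completely distributive lattice has a non-zero member
  $K$ with $K_-\neq X$, and is left invariant by $u\otimes g$ for all $u\in K$ and
  $g\in K_-^\perp$.
\end{proof}

\end{document}
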